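\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\En}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\eps}{\varepsilon}

\title{Exactly Regular Sublinear Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sublinear expanders in which all degrees are equal. We show that every $d$-regular graph contains an $r$-regular robust sublinear expander, for every $r$ between a large constant and $(\frac12-o(1))d$, and that vertex-disjoint such expanders cover almost all of its vertices. The expansion has the Koml\'os--Szemer\'edi order $1/\log^2$, the degree $d$ may be constant, and the factor $\frac12$ is best possible. This answers a question of Letzter, Methuku and Sudakov, who found nearly regular expanders, with weaker expansion, when $d$ is at least polylogarithmic in the number of vertices.

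The main step is a rounding theorem, which turns a weighted expander with almost equal degrees into an almost spanning, exactly regular one. Its proof combines a bound on the Green's function of a sublinear expander with the solutions of the Kadison--Singer and Koml\'os problems.
\end{abstract}

\section{Introduction}

Many arguments in extremal graph theory begin by passing to a well-behaved subgraph. Two such reductions are especially useful. The first produces a \emph{regular} subgraph. The average degree needed for this was determined by Janzer and Sudakov~\cite{JS}, and its dependence on the target degree by Chakraborti, Janzer, Methuku and Montgomery~\cite{CJMMb}. The second produces a \emph{sublinear expander}, in which a set $X$ has about $|X|/\log^2|X|$ outside neighbors or more. Koml\'os and Szemer\'edi~\cite{KS94,KS96} showed that every graph contains one of comparable average degree, and this fact underlies the solutions of many problems on cycles, minors and subdivisions (see the survey~\cite{Mon}).

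One would like to have both properties at once, but each reduction undoes the other. An expander is extracted by deleting sparse cuts, which makes the degrees uneven. A regular subgraph is extracted by deleting vertices and edges, which may destroy an expansion that was weak to begin with. The problem of reconciling the two was raised in~\cite{CJMMa}, and is singled out as a challenge in Montgomery's survey~\cite{Mon}. Letzter, Methuku and Sudakov~\cite[Section 8]{LMS} put it as follows. They also asked whether good control of the degrees is compatible with expansion of order $1/\log^2$.

\begin{question}\label{q:main}
Does every $d$-regular graph contain a regular robust sublinear expander?
\end{question}

We answer both questions positively, with asymptotically the largest possible degree.

\subsection{Results and Techniques}

Graphs are finite and simple, logarithms are natural, and $N_H(X)$ is the set of vertices outside $X$ with a neighbor in $X$. For $t>0$, let $\rho_t(x):=1/\log^2(15x/t)$ if $x\ge t/6$, and $\rho_t(x):=0$ otherwise. We use the robust form of Koml\'os--Szemer\'edi expansion due to Haslegrave, Kim and Liu~\cite{HKL}.

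\begin{definition}[Robust Sublinear Expander]
A graph $H$ of average degree $D$ is a \emph{robust $(\eps,t)$-expander} if for every $X\subset V(H)$ with $t/2\le|X|\le|V(H)|/2$, and every set $F$ of at most $\eps D|X|\rho_t(|X|)$ edges,
\[
|N_{H-F}(X)|\ge\eps|X|\rho_t(|X|).
\]
\end{definition}

Our main result applies to regular graphs, and more generally to graphs whose average degree is close to their maximum degree.

\begin{theorem}\label{thm:main}
For every $0<\eta<\frac12$ there are $\eps,\delta,r_0>0$ such that the following holds for all $t>0$ and all integers $r,d$ with $r_0\le r\le(\frac12-\eta)d$. Every $n$-vertex graph with maximum degree at most $d$ and average degree at least $(1-\delta)d$ contains vertex-disjoint $r$-regular robust $(\eps,t)$-expanders that together cover at least $(1-\eta)n$ vertices.
\end{theorem}

No relation between $d$ and $n$ is assumed. Taking $t=2$ gives expansion $\Omega(1/\log^2|V(H)|)$ for all sets of at most half the vertices of each expander $H$. The factor $\frac12$ cannot be increased, even if we ask for just one expander (Proposition~\ref{prp:tight}).

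Together with~\cite{CJMMb}, Theorem~\ref{thm:main} shows that forcing a regular expander costs only a constant factor more than forcing a regular subgraph.

\begin{corollary}\label{cor:es}
There are absolute constants $\eps,C,r_0>0$ such that for all $t>0$ and $r_0\le r\le n/6$, every $n$-vertex graph with average degree at least $C\min\{r^2\log\log n,\ r\log(n/r)\}$ contains an $r$-regular robust $(\eps,t)$-expander.
\end{corollary}

For fixed $r$ the order $\log\log n$ is optimal, because below it there need not be any $r$-regular subgraph~\cite{PRS}. Our proofs are existential, and they do not cover the small degrees $3\le r<r_0$.

The technical core of the paper concerns weighted graphs. Let $\cut_G(m)$ be the least weight of a cut of $G$ with at least $m$ vertices on each side, or $\infty$ if there is no such cut. In an unweighted graph every edge has weight $1$.

\begin{definition}[Network]
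Let $r\ge1$ and $0<\gamma\le1$, and put $h(m):=\min\{1,(r/m)^{1/10}\}$. An \emph{$(r,\gamma)$-network} is a graph $G$ on $N\ge2$ vertices, with edge weights in $(0,1]$ and weighted degrees at most $2r$, such that
\begin{enumerate}
\item[(N1)] $\cut_G(m)\ge\gamma rm\,h(m)$ for all $m>0$; and
\item[(N2)] either $G$ is bipartite, or every edge set whose deletion makes $G$ bipartite has weight at least $\gamma rN$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:round}
For every $0<\eta<\frac12$ there is $\alpha>0$ such that for every $\gamma>0$, the following holds for all sufficiently large integers $r$. Let $G$ be an $(r,\gamma)$-network on $N$ vertices with edge weights at most $1-\eta$ and weighted degrees $(1\pm\alpha)r$. Then $G$ has an unweighted $r$-regular subgraph $H$ on at least $(1-\eta)N$ vertices such that for all $m>0$,
\[
\cut_H(m)\ge\min\Big\{\frac{rm}{3},\ \frac{\eta}{400}\cut_G(m/3)\Big\}.
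\]
\end{theorem}

It is important that $\alpha$ does not depend on $\gamma$, so the irregularity may be much larger than the expansion. In that case changing edge weights is not enough. For example, in a bipartite graph one region may have a surplus of left vertices and another a surplus of right vertices, with too few edges between the regions to compensate. Vertices must then be deleted, in the right number in every region and at every scale. Since $r$ may be constant, we cannot delete them at random and take a union bound.

We use instead the fact that, electrically, a sublinear expander behaves like a good expander. Its spectral gap may be tiny, but its effective resistances are $O(1/r)$, and the columns of the pseudo-inverse of its Laplacian have \emph{Euclidean norm} $O(1/r)$ (Lemma~\ref{lem:green}). This has two consequences. First, the Kadison--Singer theorem yields a well-spread set $Z$ of vertices whose removal keeps at least half of every cut. We let these vertices be fractionally present, which makes the degrees exactly equal. Second, switching a vertex of $Z$ on or off can be compensated by a potential of Euclidean norm $O(1/\sqrt r)$. The Koml\'os theorem then rounds all of $Z$ at once, with a total potential that is uniformly small. Finally, we round the edges while protecting a sparse subgraph that carries the expansion.

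\subsection{Related Work}

The closest result is that of Letzter, Methuku and Sudakov~\cite{LMS}. For $d$ at least polylogarithmic in $n$, they cover almost all vertices of a $d$-regular graph by expanders $H$ with average degree at least $(1-(\log|V(H)|)^{-c_1})d$ and expansion $(\log|V(H)|)^{-c_2}$, where $c_2$ depends on $c_1$. These expanders may contain vertices of degree well below $d$. Expanders whose degrees agree up to a constant factor, again with polylogarithmic degree, were used in~\cite{DMMS,CJMMa}. Brada\v{c} and Janzer~\cite{BJ} study the Hamiltonicity of sublinear expanders that are assumed to be regular, and they too distinguish bipartite from far-from-bipartite graphs. Christoph, Hunter and Sudakov~\cite{CHS} show that nearly regular sublinear expanders survive random vertex sampling when the degree is large compared with $\log n$.

Several of our ingredients have precedents. Resistance bounds were derived from spectral expansion in~\cite{vLRH}, and from much milder expansion in~\cite{AALO}. Our Green's function bound follows Nash's method~\cite{Nash}, together with the Cheeger inequality for bipartiteness of Trevisan~\cite{Tre}. We control the Laplacian and the signless Laplacian together. This amounts to working in the bipartite double cover, as Dinitz, Krauthgamer and Wagner~\cite{DKW} do to find sparse regular expanders inside dense ones. The decomposition in Section~\ref{sec:main} combines the usual removal of sparse cuts with a pruning rule similar to the trimming of Saranurak and Wang~\cite{SW}.

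\section{Regularizing an Expander}\label{sec:round}

This section proves Theorem~\ref{thm:round}. After collecting our tools, we find the set $Z$ of optional vertices, and then pass in three steps from the given weights to an $r$-regular subgraph.

\paragraph*{Notation and terminology.}
In a graph with weights $w$, let $d_v$ be the weighted degree of $v$, let $w_v\in\R^V$ be the vector of weights at $v$, and let $w(X,Y):=\sum_{u\in X,v\in Y}w_{uv}$. For a sign $\sigma\in\{+,-\}$ and $f\in\R^V$, put
\[
\En_\sigma(f)=f^TQ_\sigma f:=\sum_{uv\in E}w_{uv}(f_u+\sigma f_v)^2,
\qquad
s(f):=\sum_{uv\in E}w_{uv}|f_u+f_v| .
\]
Thus $Q_-$ is the Laplacian and $Q_+$ is the signless Laplacian. We write $Q^\dagger$ for the pseudo-inverse, and $Q^{\dagger/2}$ for its square root. A vector $\phi$ is \emph{ternary} if its entries lie in $\{0,\pm1\}$, and then $s(\phi)\le\En_+(\phi)\le2s(\phi)$. A superscript $S$, as in $\En^S_\sigma$ or $s^S$, refers to the induced subgraph $G[S]$. Unmarked norms are Euclidean or operator norms.

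\subsection{Rounding Tools}

The following lemma is how we exploit expansion. We prove it in Section~\ref{sec:green}.

\begin{lemma}\label{lem:green}
For every $\gamma$ there is $C=C(\gamma)$ such that the following holds in every $(r,\gamma)$-network, for both signs $\sigma$. If $1\le m\le2r$, and $b\in\R^V$ satisfies $\|b\|_\infty\le1$ and $\|b\|_1\le m$, then
\[
\|Q_\sigma^\dagger b\|\le C\sqrt m/r,
\qquad\text{and hence}\qquad
b^TQ_\sigma^\dagger b\le Cm/r .
\]
\end{lemma}

We need three known theorems. The first extends the solution of the Kadison--Singer problem by Marcus, Spielman and Srivastava~\cite{MSS}, and its refinement by Kyng, Luh and Song~\cite{KLS}, to matrices of higher rank. It is the case of Bernoulli variables in~\cite[Theorem 1.2]{Bow}.

\begin{theorem}[Bownik]\label{thm:ks}
Let $A_1,\dots,A_k$ be positive semidefinite matrices of trace at most $\beta\le1$, and let $p_1,\dots,p_k\in[0,1]$ satisfy $\|\sum_ip_iA_i\|\le8$. Then there is $I\subseteq[k]$ with $\|\sum_{i\in I}A_i-\sum_ip_iA_i\|\le12\sqrt\beta$.
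\end{theorem}

The second is the Koml\'os conjecture, recently proved by Guo, Fang and Lu~\cite{GFL}; see~\cite{KL} for an elementary proof with a larger constant. It says that vectors of norm at most $1$ have a signed sum of $\ell_\infty$-norm less than $3\sqrt{2\pi}<8$. We use its standard reformulation~\cite{LSV}, which is derived in Appendix~\ref{sec:omitted}.

\begin{theorem}[Guo, Fang and Lu]\label{thm:komlos}
For all vectors $a_1,\dots,a_k$ and all $y\in[0,1]^k$, there is $\hat y\in\{0,1\}^k$ with $\|\sum_i(y_i-\hat y_i)a_i\|_\infty\le8\max_i\|a_i\|$.
\end{theorem}

The third describes the polytope of \emph{$r$-factors}, that is, of $r$-regular spanning subgraphs (see~\cite[Chapter 33]{Sch}). Here $\partial X$ is the set of edges with exactly one endpoint in $X$.

\begin{theorem}[Edmonds]\label{thm:edmonds}
A vector $x\in[0,1]^E$ is a convex combination of $r$-factors if and only if it sums to $r$ at every vertex, and
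\[
\sum_{e\in\partial X\setminus F}x_e+\sum_{e\in F}(1-x_e)\ge1
\]
for all $X\subseteq V$ and $F\subseteq\partial X$ such that $r|X|+|F|$ is odd.
\end{theorem}

Lastly, we correct degrees by the following form of flow--cut duality, also proved in Appendix~\ref{sec:omitted}.

\begin{lemma}\label{lem:flow}
Let a graph have edge capacities $c_e\ge0$, let $S\subseteq V$, and let $b\in\R^S$. Suppose that $\sum_{v\in S}b_v\phi_v\le\sum_{uv\in E}c_{uv}|\phi_u+\phi_v|$ for every ternary $\phi$ supported in $S$. Then there is $g\in\R^E$ with $|g_e|\le c_e$ for all $e$, and $\sum_{e\ni v}g_e=b_v$ for all $v\in S$.
\end{lemma}

\subsection{A Removable Set of Vertices}

For the rest of this section $G$ is as in Theorem~\ref{thm:round}, with
\[
q:=\eta/10^4,\qquad \alpha:=q^3,
\]
and $r$ is sufficiently large in terms of $\eta$ and $\gamma$.

\begin{lemma}\label{lem:Z}
There is a nonempty set $Z\subset V$ with the following properties, where $S:=V\setminus Z$.
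\begin{enumerate}
\item[(i)] $|Z|\le2qN$, and $w(v,Z)\le2qr$ for every $v\in V$.
\item[(ii)] $\cut_{G[S]}(m)\ge\frac12\cut_G(m)$ for all $m$, and $G[S]$ is an $(r,\gamma/2)$-network, which is bipartite only if $G$ is.
\item[(iii)] If $\phi\in\R^V$ is ternary and $A$ is either $\{v:\phi_v=1\}$ or $\{v:\phi_v=-1\}$, then
\[
\big|w(A,Z)-q^2r|A|\big|\le2\alpha r|A|+52q\,s(\phi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We select vertices twice, each time with density $q$. First apply Theorem~\ref{thm:komlos} to the vectors $w_z$ for $z\in V$, which have norm at most $\sqrt{2r}$, with all $y_z=q$. This gives a set $Z_0$ with $|w(v,Z_0)-qd_v|\le8\sqrt{2r}$ for all $v$, so that
\begin{equation}\label{eq:Z0}
w(v,Z_0)=(1\pm2\alpha)qr .
\end{equation}
Summing over $v$ shows that $|Z_0|\le2qN$. Hence every $Z\subseteq Z_0$ satisfies (i).

For the second selection, define the local mean and the local variation of $f\in\R^V$ at $z$ by
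\[
(Pf)_z:=\frac{\langle w_z,f\rangle}{d_z},\qquad
D_z(f):=\sum_uw_{zu}\big(f_u-(Pf)_z\big)^2=\min_{c\in\R}\sum_uw_{zu}(f_u-c)^2 .
\]
Fix $\sigma$ and put $g:=f+\sigma Pf$. By Jensen's inequality,
\begin{equation}\label{eq:g}
\sum_ud_ug_u^2\le\sum_u\sum_vw_{uv}(f_u+\sigma f_v)^2=2\En_\sigma(f).
\end{equation}
Since $(Pf)_u-f_z=\sigma g_u-\sigma(f_u+\sigma f_z)$, taking $c=f_z$ gives
\begin{equation}\label{eq:DP}
\sum_{z\in V}D_z(Pf)\le\sum_z\sum_uw_{zu}\big(2g_u^2+2(f_u+\sigma f_z)^2\big)\le8\En_\sigma(f).
\end{equation}
Define positive semidefinite matrices $A_{z,+}$, $A_{z,-}$ and $A_{z,0}$ by
\[
x^TA_{z,\sigma}x:=D_z\big(PQ_\sigma^{\dagger/2}x\big),\qquad
x^TA_{z,0}x:=\frac{d_z}{r}(Px)_z^2 .
\]
By \eqref{eq:DP} we have $\|\sum_zA_{z,\sigma}\|\le8$, and by Jensen's inequality $\|\sum_zA_{z,0}\|\le2$. All traces are small. Indeed, taking $c=0$ and using Lemma~\ref{lem:green} with $m=2r$,
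\[
\operatorname{tr}A_{z,\sigma}\le\sum_uw_{zu}\frac{w_u^TQ_\sigma^\dagger w_u}{d_u^2}=O_\gamma(1/r),
\qquad
\operatorname{tr}A_{z,0}=\frac{\|w_z\|^2}{rd_z}\le\frac1r .
\]
Apply Theorem~\ref{thm:ks} to the block-diagonal matrices $A_{z,+}\oplus A_{z,-}\oplus A_{z,0}$ for $z\in Z_0$, with all $p_z=q$. We obtain $Z\subseteq Z_0$ with error at most $\alpha$. By \eqref{eq:DP}, the form $f\mapsto D_z(Pf)$ vanishes on $\ker Q_\sigma$. Hence for all $f$ and both signs,
\begin{gather}
\sum_{z\in Z}D_z(Pf)\le9q\,\En_\sigma(f),\label{eq:ks1}\\
\Big|\sum_{z\in Z}d_z(Pf)_z^2-q\sum_{z\in Z_0}d_z(Pf)_z^2\Big|\le\alpha r\|f\|^2.\label{eq:ks2}
\end{gather}
Taking $f=\one$ in \eqref{eq:ks2} and using \eqref{eq:Z0} shows that $Z\ne\emptyset$.

Next, \eqref{eq:Z0} and \eqref{eq:g} give $\sum_{z\in Z}D_z(g)\le\sum_uw(u,Z)g_u^2\le4q\,\En_\sigma(f)$. As $f=g-\sigma Pf$, we have $D_z(f)\le2D_z(g)+2D_z(Pf)$. Together with \eqref{eq:ks1}, this yields
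\begin{equation}\label{eq:thin}
\sum_{z\in Z}D_z(f)\le26q\,\En_\sigma(f).
\end{equation}

To prove (ii), take $f\in\{\pm1\}^S$ and extend it to $\{\pm1\}^V$ so as to minimize $\En_\sigma(f)$. Let $z\in Z$, and let $p$ be the weighted fraction of neighbors of $z$ at which $f=1$. By minimality, the edges at $z$ contribute
\[
4d_z\min\{p,1-p\}\le8d_zp(1-p)=2D_z(f)
\]
to $\En_\sigma(f)$. By \eqref{eq:thin}, the edges that meet $Z$ contribute at most $52q\,\En_\sigma(f)$ in total, and so $\En^S_\sigma(f)\ge\frac12\En_\sigma(f)$. For a $\pm1$ vector, $\frac14\En_-$ is the weight of the corresponding cut, and $\frac14\En_+$ is the weight of the uncut edges. The two signs thus give the two parts of (ii).

To prove (iii), observe that $w(A,z)=d_z(P\one_A)_z^2+D_z(\one_A)$. Moreover $D_z(\one_A)\le D_z(\phi)$, because $\one_A$ is a $1$-Lipschitz function of $\phi$. So \eqref{eq:ks2} gives
\[
|w(A,Z)-q\,w(A,Z_0)|\le\alpha r|A|+\max\Big\{\sum_{z\in Z}D_z(\phi),\ q\sum_{z\in V}D_z(\phi)\Big\}.
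\]
The first term in the maximum is at most $52q\,s(\phi)$ by \eqref{eq:thin}. The second is at most $2q\,\En_+(\phi)\le4q\,s(\phi)$, by taking $c=-\phi_z$. Now \eqref{eq:Z0} implies (iii).
\end{proof}

\subsection{Constructing a Regular Subgraph}

Fix $Z$ and $S$ as in Lemma~\ref{lem:Z}. Edges inside $Z$ will not be used.

\paragraph*{Step 1.}
We make the degrees in $S$ exactly $r$, with the vertices of $Z$ about half present. Put $\lambda:=1/(1-q^2/2)$. Let $w'_e:=\lambda w_e$ for edges inside $S$, and $w'_e:=\lambda w_e/2$ for edges between $S$ and $Z$. Under $w'$, the degree of $v\in S$ falls short of $r$ by
\[
b_v=\lambda\Big(r-d_v+\tfrac12\big(w(v,Z)-q^2r\big)\Big).
\]
Let $\phi$ be ternary with support $X\subseteq S$. Since $w(X,Z)\le s(\phi)$, Lemma~\ref{lem:Z}(iii) gives $q^2r|X|\le2\alpha r|X|+2s(\phi)$, and hence $r|X|\le4s(\phi)/q^2$. Using Lemma~\ref{lem:Z}(iii) once more,
\[
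\sum_{v\in S}b_v\phi_v\le\lambda\big(2\alpha r|X|+52q\,s(\phi)\big)\le60q\lambda\,s(\phi)\le120q\sum_{uv}w'_{uv}|\phi_u+\phi_v| .
\]
By Lemma~\ref{lem:flow}, there are weights $x_e=(1\pm120q)w'_e$ under which every vertex of $S$ has degree exactly $r$. Inside $S$ we have $x_e=(1\pm121q)w_e$, and between $S$ and $Z$ we have $x_e=(1\pm121q)w_e/2$.

For $z\in Z$, define $y_z:=\frac1r\sum_{v\in S}x_{zv}$, and define $a_z\in\R^S$ by $a_{zv}:=x_{zv}/y_z$. Lemma~\ref{lem:Z}(i) gives $w(z,S)=(1\pm3q)r$, so $y_z=(1\pm125q)/2$. Therefore
\begin{equation}\label{eq:a}
a_{zv}=(1\pm\eta/40)w_{zv},\qquad\|a_z\|_\infty\le1,\qquad\|a_z\|_1=r,
\end{equation}
and for every $v\in S$,
\begin{equation}\label{eq:deg}
\sum_{u\in S}x_{uv}+\sum_{z\in Z}y_za_{zv}=r .
\end{equation}

\paragraph*{Step 2.}
We now decide which vertices of $Z$ to keep. Let $Q$ be the signless Laplacian of $G[S]$ with the weights $w$. For $\hat y\in\{0,1\}^Z$, put
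\[
U:=S\cup\{z:\hat y_z=1\},\qquad \Delta:=\sum_{z\in Z}(y_z-\hat y_z)a_z,\qquad\psi:=Q^\dagger\Delta .
\]

\begin{lemma}\label{lem:vertices}
There is $\hat y$ such that $|U|$ is even, $Q\psi=\Delta$, and $\|\psi\|_\infty=O_\gamma(1/\sqrt r)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:green} applied to $G[S]$, and by \eqref{eq:a}, each vector $Q^\dagger a_z$ has norm $O_\gamma(1/\sqrt r)$. In particular, changing one coordinate of $\hat y$ moves $\psi$ by at most this much.

Suppose first that $G$ is not bipartite. Then $G[S]$ is connected and not bipartite, so $Q$ is invertible. Apply Theorem~\ref{thm:komlos} to the vectors $Q^\dagger a_z$, and change one coordinate of $\hat y$ if $|U|$ is odd.

Now suppose that $G$ is bipartite, with sides given by $\chi\in\{\pm1\}^V$. Then $\ker Q$ is spanned by $\chi|_S$. Append the coordinate $\chi_z/\sqrt r$ to $Q^\dagger a_z$ before applying Theorem~\ref{thm:komlos}. We get the bound on $\psi$, and also that
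\[
k:=\sum_{z\in Z}(\hat y_z-y_z)\chi_z
\]
satisfies $|k|=O_\gamma(1)$. We have $\langle\chi|_S,a_z\rangle=-r\chi_z$. Multiplying \eqref{eq:deg} by $\chi_v$ and summing over $S$ therefore gives $-\sum_zy_z\chi_z=\sum_{v\in S}\chi_v$. Hence $k=\sum_{v\in U}\chi_v$ is an integer. If $k\ne0$, then some term $(\hat y_z-y_z)\chi_z$ has the same sign as $k$, and changing $\hat y_z$ reduces $|k|$ by one. After $O_\gamma(1)$ changes we reach $k=0$. Then $|U|$ is even, and $\langle\chi|_S,\Delta\rangle=rk=0$, so that $Q\psi=\Delta$.
\end{proof}

Let $G'$ be $G[U]$ without the edges inside $Z$. Define weights on $G'$ by
\[
x'_{uv}:=x_{uv}+w_{uv}(\psi_u+\psi_v)\quad(u,v\in S),\qquad x'_{zv}:=a_{zv}\quad(z\in U\cap Z,\ v\in S).
\]
The correction inside $S$ adds $(Q\psi)_v=\Delta_v$ to the degree of $v$. By \eqref{eq:a} and \eqref{eq:deg}, every vertex of $G'$ has degree exactly $r$ under $x'$. Since $r$ is large, $x'_e=(1\pm\eta/40)w_e$ for all edges of $G'$.

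\paragraph*{Step 3.}
An arbitrary rounding of $x'$ need not expand, so we first fix a sparse set of edges that does. Let $\kappa:=\eta/100$. For an edge $e=uv$ inside $S$, consider the two vectors $(Q^S_\sigma)^{\dagger/2}(\one_u+\sigma\one_v)$, and let $A_e$ be the block-diagonal matrix formed by their outer products with themselves. Then $\|\sum_ew_eA_e\|\le1$, and $\operatorname{tr}A_e=O_\gamma(1/r)$ by Lemma~\ref{lem:green} with $m=2$. Theorem~\ref{thm:ks} with $p_e=\kappa w_e$ gives a set $K$ of edges inside $S$ such that for all $f\in\R^S$ and both signs,
\begin{equation}\label{eq:K}
\frac\kappa2\,\En^S_\sigma(f)\le\sum_{uv\in K}(f_u+\sigma f_v)^2\le2\kappa\,\En^S_\sigma(f).
\end{equation}

\begin{lemma}\label{lem:factor}
The graph $G'$ has an $r$-factor that contains $K$.
\end{lemma}

\begin{proof}
Raise the weight of every edge of $K$ to $1$. To restore the degrees, we apply Lemma~\ref{lem:flow} to $G[S]-K$ with $b:=-\sum_{uv\in K}(1-x'_{uv})(\one_u+\one_v)$. For ternary $\phi\in\R^S$, the upper bound in \eqref{eq:K} gives $\sum_{uv\in K}|\phi_u+\phi_v|\le4\kappa\,s^S(\phi)$. Consequently,
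\[
\langle b,\phi\rangle\le4\kappa\,s^S(\phi)\le5\kappa\sum_{uv\in E(G[S])\setminus K}w_{uv}|\phi_u+\phi_v| .
\]
We obtain weights $x''$ on $G'$ with all degrees equal to $r$, such that $x''_e=1$ on $K$ and $x''_e=(1\pm\eta/4)w_e$ elsewhere. Since $w_e\le1-\eta$, every edge $e\notin K$ satisfies $\min\{x''_e,1-x''_e\}\ge\eta w_e/2$.

We check the condition of Theorem~\ref{thm:edmonds}. There is no constraint for $X=\emptyset$ or $X=U$, because $|U|$ is even. Consider any other $X$. If $X$ splits $S$, then by Lemma~\ref{lem:Z}(ii) and \eqref{eq:K} the edges of $\partial X\setminus K$ have $w$-weight at least $(1-2\kappa)\gamma r/2$. Otherwise $X$ separates some $z\in Z$ from all of $S$, and these edges have $w$-weight at least $w(z,S)\ge r/2$. In both cases $\sum_{e\in\partial X}\min\{x''_e,1-x''_e\}\ge1$ for large $r$, which implies the condition for every $F$. Thus $x''$ is a convex combination of $r$-factors, and each of them contains $K$.
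\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:round}}

Let $H$ be the $r$-factor from Lemma~\ref{lem:factor}. It has at least $|S|\ge(1-2q)N\ge(1-\eta)N$ vertices. Consider a cut of $H$ with at least $m$ vertices on each side.

Suppose that one side $X$ satisfies $|X\cap S|\le|X|/3$. The vertices of $X\cap Z$ send at least $2r|X|/3$ edges to $S$, and at most $r|X|/3$ of these end in $X$. So the cut has at least $rm/3$ edges.

Otherwise each side contains at least $m/3$ vertices of $S$. By \eqref{eq:K} with $\sigma=-$ and Lemma~\ref{lem:Z}(ii), the number of edges of $K$ in the cut is at least
\[
\frac\kappa2\cut_{G[S]}(m/3)\ge\frac{\eta}{400}\cut_G(m/3).
\]
This proves the theorem.\qed

\section{Proof of the Green's Function Bound}\label{sec:green}

We now prove Lemma~\ref{lem:green}. Fix an $(r,\gamma)$-network on $N$ vertices and a sign $\sigma$. Below, $c_1,c_2,c_3$ are positive constants that depend only on $\gamma$. The graph is connected by (N1), so $\ker Q_\sigma$ is either trivial or spanned by a $\pm1$ vector. We will use twice that, by the Cauchy--Schwarz inequality and the bound $2r$ on the degrees,
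\begin{equation}\label{eq:cs}
\sum_{uv\in E}w_{uv}|f_u+\sigma f_v|\,(|f_u|+|f_v|)\le\sqrt{4r\,\En_\sigma(f)}\;\|f\| .
\end{equation}

\begin{lemma}\label{lem:fk}
If $g\ge0$ is supported on at most $j\le N/2$ vertices, then $\En_-(g)\ge c_1r\,h(j)^2\|g\|^2$.
\end{lemma}

\begin{proof}
Applying (N1) to the level sets of $g^2$ gives $\sum_{uv}w_{uv}|g_u^2-g_v^2|\ge\gamma r\,h(j)\|g\|^2$. Now use \eqref{eq:cs} with the minus sign.
\end{proof}

\begin{lemma}\label{lem:gap}
If $f\perp\ker Q_\sigma$, then $\En_\sigma(f)\ge c_2r\,h(N)^2\|f\|^2$.
\end{lemma}

\begin{proof}
For $\sigma=-$, subtract a median from $f$, which does not decrease $\|f\|$, and apply Lemma~\ref{lem:fk} to the positive and negative parts. If the graph is bipartite, then $Q_+$ is conjugate to $Q_-$ by a diagonal $\pm1$ matrix, so the same bound holds for $\sigma=+$.

It remains to treat $\sigma=+$ in the non-bipartite case. We claim that every ternary $\phi$, with support $X$, satisfies
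\begin{equation}\label{eq:bip}
s(\phi)\ge\tfrac14\gamma^2r\,h(N)\|\phi\|_1 .
\end{equation}
If $|V\setminus X|\ge\gamma N/4$, then both $X$ and its complement have at least $\gamma|X|/4$ vertices, and \eqref{eq:bip} follows from $s(\phi)\ge w(X,V\setminus X)$ and (N1). Otherwise the edges that meet $V\setminus X$ have weight at most $\gamma rN/2$. By (N2), the edges inside $X$ whose endpoints have equal signs then have weight at least $\gamma rN/2$, and so $s(\phi)\ge\gamma rN$.

By the threshold decomposition \eqref{eq:threshold} in Appendix~\ref{sec:omitted}, inequality \eqref{eq:bip} extends to all real vectors. Apply it to the vector with entries $f_v|f_v|$. Since $\big|f_u|f_u|+f_v|f_v|\big|\le|f_u+f_v|(|f_u|+|f_v|)$, the lemma follows from \eqref{eq:cs}.
\end{proof}

\begin{lemma}\label{lem:nash}
For every $f\perp\ker Q_\sigma$ and every real $j>0$,
\[
\|f\|^2\le\frac{\En_\sigma(f)}{c_3r\,h(j)^2}+\frac{2\|f\|_1^2}{j}.
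\]
\end{lemma}

\begin{proof}
If $j>N/2$, then $h(N)^2\ge h(j)^2/2$ and Lemma~\ref{lem:gap} applies. Otherwise let $\theta:=\|f\|_1/j$ and $g:=\max\{|f|-\theta,0\}$. The vector $g$ is supported on at most $j$ vertices. It satisfies $\En_-(g)\le\En_-(|f|)\le\En_\sigma(f)$, and $f^2\le g^2+2\theta|f|$ pointwise. Sum the last inequality and apply Lemma~\ref{lem:fk}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:green}]
Let $b'$ be the projection of $b$ onto the orthogonal complement of $\ker Q_\sigma$. We may assume $b'\ne0$. We have $\|b'\|^2\le\|b\|^2\le m$, and $\|b'\|_1\le2m$ by the description of the kernel. For $\tau\ge0$, put
\[
f_\tau:=e^{-\tau Q_\sigma}b',\qquad \Phi(\tau):=\|f_\tau\|^2/m\le1 .
\]
The entries of $e^{-\tau Q_\sigma}$ are bounded in absolute value by those of the doubly stochastic matrix $e^{-\tau Q_-}$. Hence $\|f_\tau\|_1\le2m$.

Apply Lemma~\ref{lem:nash} to $f_\tau$ with $j=16m/\Phi$. Its last term is at most $\|f_\tau\|^2/2$. Also $r/j\ge\Phi/32$, so $h(j)^2\ge\Phi^{1/5}/2$. It follows that
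\[
\Phi'(\tau)=-\frac2m\En_\sigma(f_\tau)\le-\frac{c_3r}{2}\,\Phi(\tau)^{6/5},
\]
and integrating gives $\Phi(\tau)\le(1+c_3r\tau/10)^{-5}$. Finally $Q_\sigma^\dagger b=\int_0^\infty f_\tau\,d\tau$, so
\[
\|Q_\sigma^\dagger b\|\le\sqrt m\int_0^\infty(1+c_3r\tau/10)^{-5/2}\,d\tau\le\frac{7\sqrt m}{c_3r}.
\]
The second bound of the lemma follows because $\|b\|\le\sqrt m$.
\end{proof}

\section{Covering by Regular Expanders}\label{sec:main}

To deduce Theorem~\ref{thm:main}, we decompose the graph into pieces that can be weighted as Theorem~\ref{thm:round} requires. In a graph of maximum degree at most $d$, define the \emph{deficiency} of a vertex by $\df(v):=d-\deg(v)$, and let $\df(X):=\sum_{v\in X}\df(v)$. The pieces may contain vertices of degree about $d/2$. Property (a) below ensures that their deficiency can be spread out.

\begin{lemma}\label{lem:decomp}
Let $\mu,\delta,t>0$, and let $G$ have $n$ vertices, maximum degree at most $d$ and average degree at least $(1-\delta)d$. Then $G$ has a subgraph that omits at most $15\delta n/\mu$ vertices, and in which every component $J$ satisfies the following. Degrees and deficiencies are measured in $J$, and $\bar X:=V(J)\setminus X$.
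\begin{enumerate}
\item[(a)] $\df(X)\le e(X,\bar X)+\mu d|X|$ for all $X\subseteq V(J)$.
\item[(b)] $e(X,\bar X)\ge\delta d|X|\big(\rho_t(|X|)+\rho_d(|X|)\big)$ whenever $|X|\le|V(J)|/2$.
\item[(c)] $J$ is bipartite, or cannot be made bipartite by deleting fewer than $\delta d|V(J)|$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
While some component $J$ of the current graph violates a property, we act as follows. If $X$ violates (a), delete the vertices of $X$. If $X$ violates (b), delete the edges between $X$ and $\bar X$. If (c) fails, make $J$ bipartite by deleting fewer than $\delta d|V(J)|$ edges. Each operation deletes something, so the process terminates.

Charge the edges deleted by an operation of type (b) equally to the vertices of $X$. The successive sets $X$ in which a given vertex is charged shrink by a factor of at least $2$. Hence the vertex is charged at most
\[
2\delta d\sum_{i\ge0}\frac{1}{\log^2(2.5\cdot2^i)}\le6\delta d
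\]
in total. Each vertex takes part in at most one operation of type (c). So these two types of operation delete at most $7\delta dn$ edges.

The total deficiency of the current graph is initially at most $\delta dn$, and operations of types (b) and (c) raise it by at most $14\delta dn$ altogether. An operation of type (a) changes it by $e(X,\bar X)-\df(X)<-\mu d|X|$. Since it never becomes negative, at most $15\delta n/\mu$ vertices are deleted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha\le1/5$ be given by Theorem~\ref{thm:round} for $\eta/2$. Put $\mu:=\alpha/2$ and $\delta:=\mu\eta/30$, and apply Lemma~\ref{lem:decomp}. At most $\eta n/2$ vertices are lost. It suffices to find, in each component $J$, an $r$-regular robust $(\eps,t)$-expander on at least $(1-\eta/2)|V(J)|$ vertices.

We first weight $J$. Give its edges capacity $1-\mu$, and join an auxiliary vertex to all of $V(J)$ by edges of capacity $2\mu d$. Since $e(X,\bar X)\le d|X|$, property (a) gives
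\[
\df(X)\le(1-\mu)e(X,\bar X)+2\mu d|X| .
\]
Taking $X$ to be the support of $\phi$ verifies the hypothesis of Lemma~\ref{lem:flow} for $S=V(J)$ and $b=\df$. Let $g$ be the resulting vector, and put $w_e:=\frac rd(1+g_e)$ on the edges of $J$. Then
\[
\mu r/d\le w_e\le2r/d\le1-2\eta,
\]
and all weighted degrees are $(1\pm2\mu)r=(1\pm\alpha)r$.

Next we check that the weighted graph $J$ is a network. If $|X|\le d/2$, then
\[
e(X,\bar X)+\df(X)\ge d|X|-|X|^2\ge d|X|/2,
\]
so (a) gives $e(X,\bar X)\ge d|X|/5$. In particular $|V(J)|>d/2$. For larger $X$ we use (b), noting that $\rho_d(x)\ge c(d/x)^{1/10}$ for all $x\ge d/2$, with an absolute constant $c\in(0,1)$. Since $w_e\ge\mu r/d$ and $d\ge r$, these bounds give (N1) with $\gamma:=c\mu\delta$. Likewise (c) gives (N2). As $\gamma$ depends only on $\eta$, we can choose $r_0=r_0(\eta)$ so that Theorem~\ref{thm:round} applies. Let $H$ be the $r$-regular subgraph that it provides.

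Let $X\subset V(H)$ have size $m$, where $t/2\le m\le|V(H)|/2$. The function $\rho_t(x)$ decreases on $[t/6,\infty)$, and $x\rho_t(x)$ increases on $[t/2,\infty)$. Hence $x\rho_t(x)\ge m\rho_t(m)/3$ for all $x\ge m/3$. By (b), the weighted graph $J$ therefore has $\cut_J(m/3)\ge\mu\delta rm\rho_t(m)/3$. Since $\rho_t(m)\le1/4$, Theorem~\ref{thm:round} shows that at least $2\eps rm\rho_t(m)$ edges of $H$ leave $X$, where $\eps:=\eta\mu\delta/4800$. After deleting any $\eps rm\rho_t(m)$ edges, at least as many still leave $X$. As $H$ is $r$-regular, they reach at least $\eps m\rho_t(m)$ distinct vertices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:es}]
By~\cite{CJMMb}, there is an absolute constant $C'$ such that for $3\le d\le n/2$, every $n$-vertex graph with average degree at least $C'\min\{d^2\log\log n,\ d\log(n/d)\}$ has a $d$-regular subgraph. Take $d=3r$, and apply Theorem~\ref{thm:main} to this subgraph with $\eta=1/6$.
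\end{proof}

Finally, we show that the range of $r$ in Theorem~\ref{thm:main} is asymptotically optimal.

\begin{proposition}\label{prp:tight}
For every even $d$ and all $\eps,t>0$, there is a $d$-regular graph in which no subgraph of minimum degree greater than $d/2$ is a robust $(\eps,t)$-expander.
\end{proposition}

\begin{proof}
Place $n$ vertices around a cycle, and join two of them when their distance is at most $d/2$. Let $H$ be a subgraph of minimum degree greater than $d/2$. If $H$ missed $d/2$ consecutive vertices, then the next vertex of $H$ along the cycle would have degree at most $d/2$. Hence $|V(H)|\ge2n/d$. Let $X$ consist of $\lfloor|V(H)|/2\rfloor$ cyclically consecutive vertices of $H$. Then $|N_H(X)|\le d$, whereas $\eps|X|\rho_t(|X|)>d$ once $n$ is large.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AALO} V.~L. Alev, N.~Anari, L.~C. Lau and S.~Oveis Gharan. Graph clustering using effective resistance. In \emph{ITCS}, 2018.

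\bibitem{Bow} M.~Bownik. On Akemann--Weaver conjecture. arXiv:2303.12954.

\bibitem{BJ} D.~Brada\v{c} and O.~Janzer. Hamiltonicity of regular sublinear expanders. arXiv:2605.15043.

\bibitem{CJMMa} D.~Chakraborti, O.~Janzer, A.~Methuku and R.~Montgomery. Edge-disjoint cycles with the same vertex set. \emph{Adv. Math.}, 2025.

\bibitem{CJMMb} D.~Chakraborti, O.~Janzer, A.~Methuku and R.~Montgomery. Regular subgraphs at every density. arXiv:2411.11785.

\bibitem{CHS} M.~Christoph, Z.~Hunter and B.~Sudakov. Thinning and sprinkling: from robust sampling to almost Hamiltonicity. arXiv:2609.30165.

\bibitem{DKW} M.~Dinitz, R.~Krauthgamer and T.~Wagner. Towards resistance sparsifiers. arXiv:1506.07568.

\bibitem{DMMS} N.~Dragani\'c, A.~Methuku, D.~Munh\'a Correia and B.~Sudakov. Cycles with many chords. \emph{Random Structures Algorithms}, 2024.

\bibitem{GFL} S.~Guo, E.~X. Fang and J.~Lu. Vector balancing via directional total variation. arXiv:2609.11189.

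\bibitem{HKL} J.~Haslegrave, J.~Kim and H.~Liu. Extremal density for sparse minors and subdivisions. \emph{Int. Math. Res. Not.}, 2022.

\bibitem{JS} O.~Janzer and B.~Sudakov. Resolution of the Erd\H{o}s--Sauer problem on regular subgraphs. \emph{Forum Math. Pi}, 2023.

\bibitem{KL} S.~R. Karingula and S.~Lovett. An elementary proof of the Koml\'os conjecture. arXiv:2609.20979.

\bibitem{KS94} J.~Koml\'os and E.~Szemer\'edi. Topological cliques in graphs. \emph{Combin. Probab. Comput.}, 1994.

\bibitem{KS96} J.~Koml\'os and E.~Szemer\'edi. Topological cliques in graphs II. \emph{Combin. Probab. Comput.}, 1996.

\bibitem{KLS} R.~Kyng, K.~Luh and Z.~Song. Four deviations suffice for rank 1 matrices. \emph{Adv. Math.}, 2020.

\bibitem{LMS} S.~Letzter, A.~Methuku and B.~Sudakov. Nearly Hamilton cycles in sublinear expanders, and applications. arXiv:2503.07147.

\bibitem{LSV} L.~Lov\'asz, J.~Spencer and K.~Vesztergombi. Discrepancy of set-systems and matrices. \emph{European J. Combin.}, 1986.

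\bibitem{vLRH} U.~von Luxburg, A.~Radl and M.~Hein. Hitting and commute times in large random neighborhood graphs. \emph{J. Mach. Learn. Res.}, 2014.

\bibitem{MSS} A.~W. Marcus, D.~A. Spielman and N.~Srivastava. Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem. \emph{Ann. of Math.}, 2015.

\bibitem{Mon} R.~Montgomery. Recent progress in graph theory using expansion. arXiv:2607.26049.

\bibitem{Nash} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.}, 1958.

\bibitem{PRS} L.~Pyber, V.~R\"odl and E.~Szemer\'edi. Dense graphs without 3-regular subgraphs. \emph{J. Combin. Theory Ser. B}, 1995.

\bibitem{SW} T.~Saranurak and D.~Wang. Expander decomposition and pruning: faster, stronger, and simpler. In \emph{SODA}, 2019.

\bibitem{Sch} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

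\bibitem{Tre} L.~Trevisan. Max cut and the smallest eigenvalue. \emph{SIAM J. Comput.}, 2012.

\end{thebibliography}

\appendix

\section{Appendix: Omitted Proofs}\label{sec:omitted}

\begin{proof}[Derivation of Theorem~\ref{thm:komlos} from the signed form]
Scale so that $\max_i\|a_i\|=1$. Since $3\sqrt{2\pi}<8$, we may perturb $y$ and assume that its coordinates are multiples of $2^{-\ell}$ for some $\ell$. Choose signs $\sigma_i$ for the coordinates that are odd multiples of $2^{-\ell}$, so that $\|\sum_i\sigma_ia_i\|_\infty<3\sqrt{2\pi}$, and add $\sigma_i2^{-\ell}$ to each such $y_i$. The new vector lies in $[0,1]^k$, and its coordinates are multiples of $2^{-(\ell-1)}$. Repeating this yields a $0/1$ vector, with total error less than $3\sqrt{2\pi}\sum_{i\ge1}2^{-i}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
The vectors $(\sum_{e\ni v}g_e)_{v\in S}$ with $|g_e|\le c_e$ form a compact convex set. Its support function is $f\mapsto\sum_{uv}c_{uv}|f_u+f_v|$, where $f\in\R^S$ is extended by zero. By the separation theorem, it is enough to extend the assumed inequality from ternary vectors to all real $f$ supported in $S$.

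For $\theta>0$, let $\phi^\theta_v$ be the sign of $f_v$ if $|f_v|>\theta$, and $0$ otherwise. Considering separately equal and opposite signs of $f_u$ and $f_v$, we see that
\begin{equation}\label{eq:threshold}
f_v=\int_0^\infty\phi^\theta_v\,d\theta,\qquad
|f_v|=\int_0^\infty|\phi^\theta_v|\,d\theta,\qquad
|f_u+f_v|=\int_0^\infty|\phi^\theta_u+\phi^\theta_v|\,d\theta .
\end{equation}
Integrating the inequality for $\phi^\theta$ over $\theta$ gives the inequality for $f$.
\end{proof}

\end{document}
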